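# Landau Theory Of The Transition To Temporal Oscillations: Exponential Accuracy And Divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the nonequilibrium Landau free energy of mean-field spin models at the onset of oscillations, to all orders and for any number of spin groups. Starting from the master equation, we prove that its optimal truncation gives the rate function of the order parameter with an error $e^{-c/\delta}$, where $\delta$ is the distance to the critical point. For two groups, the full joint rate function is obtained with the same accuracy. In the model of Guislain and Bertin, we show that the Landau series diverges for almost all couplings, with Gevrey order exactly one. We also find the exact onset of the discontinuous transition line of this model, which differs at leading order from the existing prediction.

---

Driven systems can develop a collective rhythm even when none of their units oscillates alone. Mean-field spin models with non-reciprocal couplings are among the simplest examples [1,2]. For a large number $N$ of spins, their stationary distribution behaves as $e^{-N\phi}$ [3]. The rate function $\phi$ replaces the free energy: it controls fluctuations and selects between coexisting states. Without detailed balance, it is rarely known.

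Guislain and Bertin [4] proposed a Landau theory for $\phi$ in models with two groups of spins, using a method related to that of Graham and Tél [5]. They write the deterministic dynamics of the magnetization as $\ddot m=Y(m,\dot m)$, set $V'(m)=-Y(m,0)$, and obtain at leading order

$$
\phi\simeq f(H_0),\qquad H_0=\frac{\dot m^2}{2}+V(m),\qquad
f'(h)=-\frac{\langle b\cdot\nabla H_0\rangle}{\langle\nabla H_0\cdot D\nabla H_0\rangle}. \tag{1}
$$

Here $b$ is the drift, $D$ is the diffusion matrix, and brackets denote time averages on the Hamiltonian orbit $H_0=h$. They later treated the transition from the ferromagnetic phase and added a first correction near the tricritical point [6]. Formal Taylor expansions of $\phi$ at a Hopf bifurcation appear in [7], and recursions to all orders around a nondegenerate stable fixed point in [8]. Recent work near Hopf points concerns limit theorems for typical fluctuations [9] and singularities of averaged observables [10]. Nonequilibrium potentials are also expected to be non-smooth in general [11], notably inside a limit cycle [12]. To our knowledge, the error of the form $f(H)$ has not been bounded, and the convergence of its expansion has not been decided.

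In this Letter, we address both questions. Once $H$ and $f$ are corrected together, the Landau form is exact up to exponentially small terms. The corrections nevertheless form a divergent series. All proofs are given in the Supplementary Information.

We consider $d\ge2$ groups of spins, with magnetizations $x=(x_1,\dots,x_d)$ and control parameters $\lambda$. A flip in group $k$ changes $x$ by $\sigma\mathbf d_k/N$, where $\sigma=\pm$ and $\mathbf d_k$ is a fixed nonzero multiple of the $k$th basis vector. Its total rate is $N[W_k^\sigma(x;\lambda)+o(1)]$, uniformly in $x$. We assume that the chain is irreducible, that the $W_k^\sigma$ are positive and analytic near $(0;0)$, and that $W_k^\sigma(-x)=W_k^{-\sigma}(x)$. We set

$$
\mathcal H(x,p)=\sum_{k,\sigma}W_k^\sigma(x)\big(e^{\sigma\mathbf d_k\cdot p}-1\big)=b\cdot p+p\cdot Dp+O(|p|^3). \tag{2}
$$

Let $P_N$ be the exact stationary distribution. By $\phi$ we mean any limit point, as $N\to\infty$, of $-N^{-1}\ln[P_N(x)/P_N(0)]$, with arguments rounded to the lattice. Limit points exist, and our bounds hold uniformly for all of them.

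The equation $\mathcal H(x,\nabla f(H))=0$ always has the trivial solution $f'=0$. Dividing it out gives

$$
G\big(x,f'(H),\nabla H\big)=0,\qquad G(x,u,p)=\frac{\mathcal H(x,up)}{u}, \tag{3}
$$

which we solve for both $H$ and $f$, with $f(0)=0$.

Suppose that $\lambda=0$ is a Hopf point: the Jacobian of $b$ at $x=0$ has simple eigenvalues $\pm i\omega\ne0$, and its other eigenvalues have negative real parts. We use coordinates $x=(z,y)$, where $z\in\mathbb C$ is the oscillating mode and $y\in\mathbb R^{d-2}$ collects the damped modes. Quadratic monomials in $x$, the value $h$ of $H$, and $\lambda$ are each counted as order one.

An explicit recursion (Sec. II A) yields formal power series $H(x;\lambda)=|z|^2+\cdots$ and $f(h;\lambda)$ solving Eq. (3). We write $f(H)=\sum_{k\ge2}\Phi_k(x;\lambda)$, with $\Phi_k$ a polynomial of order $k$. For $d>2$ only, we assume the usual Landau stability condition: $f(h;0)$ has a first nonzero coefficient, and it is positive.

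**Theorem 1.** *There are $c_0,c>0$ such that the following holds for all small $\delta>0$ and all $|\lambda|\le\delta$. Let $H_\delta$ and $f_\delta$ be the truncations of $H$ and $f$ at order $\lfloor c_0/\delta\rfloor$, and let $\Omega_\delta=\{|z|^2\le2\delta,\ |y|^2\le\delta\}$.*

*(a) For every $d\ge2$ and $0\le h\le\delta$, the rate function of the order parameter satisfies*

$$
\Big|\min_{x\in\Omega_\delta,\ H_\delta(x)=h}\phi(x)-f_\delta(h)\Big|\le e^{-c/\delta}. \tag{4}
$$

*(b) If $d=2$ and $f_\delta'(h_2)\ge e^{-c/\delta}$ for some $h_2\in(0,\delta]$, then on the whole disc $H_\delta\le h_2$,*

$$
\big|\phi(x)-f_\delta(H_\delta(x))\big|\le e^{-c/\delta}. \tag{5}
$$

*(c) If $d=2$ and $f''(0;0)>0$ (a continuous transition), there is a constant $C$ such that, for all $n\ge1$ and all small $\rho=|x|^2+|\lambda|$,*

$$
\Big|\phi(x;\lambda)-\sum_{k<n}\Phi_k(x;\lambda)\Big|\le(Cn\rho)^n. \tag{6}
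$$

These estimates hold on both sides of the transition and at the critical point. Parts (a) and (b) allow several minima of $f$, so they also give the relative weights of coexisting states. No assumption is made about distant attractors.

The same construction applies to anharmonic wells.

**Theorem 2.** *Let $d=2$ and $\lambda=\delta$. Suppose that at $\delta=0$ the drift has an annulus $h_1\le H_0\le h_2$ of periodic orbits, where $H_0$ is an analytic first integral without critical points that increases outward. Suppose that the rates are positive and analytic near the disc bounded by the outer orbit.*

*Then Eq. (3) has a formal solution $H=H_0+O(\delta)$, $f'=O(\delta)$, with $f'$ given at first order by Eq. (1). After truncation at order $\lfloor c_0/\delta\rfloor$ and addition of a constant to $f_\delta$, Eq. (4) holds on the annulus for $h_1\le h\le h_2$. If $f_\delta'(h_2)$ and $-f_\delta'(h_1)$ are at least $e^{-c/\delta}$, Eq. (5) holds on $h_1\le H_\delta\le h_2$.*

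After a rescaling, this result also covers the oscillating side of the tricritical point (Sec. II E). There it proves the nonanalytic free energy found in [4] and extends it to exponential accuracy.

We now turn to the explicit model of [4], with $N$ spins and $N$ binary fields. Here $x_1=m$ and $x_2$ is the mean field. The magnetization $x_k$ changes by $2\sigma/N$ with rate

$$
W_k^\sigma=\tfrac14(1-\sigma x_k)(1+\sigma t_k),\qquad t_k=\tanh(Mx)_k,\qquad
M=\frac1T\begin{pmatrix}J_1&1\\1-\mu&J_2\end{pmatrix}. \tag{7}
$$

A Hopf point occurs at $T_c=(J_1+J_2)/2>0$ whenever $\mu>\mu_c=1+(J_1-J_2)^2/4$. The transition is continuous when $J_1+J_2(\mu-1)>0$. We take $\lambda=\varepsilon=(T_c-T)/T_c$ and write $\|\Phi_k\|$ for the maximum of $|\Phi_k|$ on $\rho\le1$.

**Theorem 3.** *For almost every $(J_1,J_2,\mu)$ with $T_c>0$ and $\mu>\mu_c$, there are $c,C>0$ such that*

$$
\|\Phi_k\|\le(Ck)^k\ \text{ for all }k,\qquad
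\|\Phi_k\|\ge\Big(\frac{ck}{\ln k}\Big)^k\ \text{ for infinitely many }k. \tag{8}
$$

The Landau series therefore diverges, and its Gevrey order is exactly one. At such a continuous transition, $Cn\rho$ in Eq. (6) cannot be replaced by $Cn^s\rho$ with $s<1$. In particular, $\phi$ is not analytic in $(x,T)$ at $(0,T_c)$, unlike the Curie–Weiss free energy. The cause is a sequence of resonances: for large even $n$, the term of degree $2n$ in $x$ has poles at the complex temperatures $T_c(1\pm i\omega/n)$, which accumulate at $T_c$.

The corrections also change the phase diagram. For $J_2<0$, the transition becomes discontinuous beyond $\mu_d=1-J_1/J_2$ [4].

**Theorem 4.** *Let $J_2<0<T_c$ and $\mu_d>\mu_c$. As $\mu\downarrow\mu_d$, the values of $\phi$ at the paramagnetic point and on the small stable limit cycle cross at*

$$
\varepsilon_t=-\frac{9J_2^2}{128\,T_c^2(\mu_d-1)}\,(\mu-\mu_d)^2+O\big((\mu-\mu_d)^3\big). \tag{9}
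$$

Equation (1) does not reproduce this coefficient in general, because the deformation of $H$ contributes at the same order. For the couplings $J_1=1.4$, $J_2=-0.5$ used in [4], the coefficient in Eq. (9) is $-0.0310$, whereas Eq. (1) gives $-0.0192$.

In summary, one corrected Hamiltonian describes stationary large deviations at the onset of oscillations up to exponentially small terms, through a series that diverges in a concrete spin model. We have not determined the exact size of the remainder, or whether it contains the kinks described in [11,12]. A pointwise version of Theorem 1 for $d>2$, and the removal of the logarithm in Eq. (8), are also left open.

---

# Supplementary Information

The letters $c,C$ denote positive constants that may change from line to line. Under changes of coordinates, $p$ transforms as a gradient.

## I. Generic spin model

### A. Basic properties of the rate function

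For neighbouring lattice points $x,x'$, stationarity implies that the flux from $x'$ to $x$ is at most the total flux out of $x$. Where the rates are positive, this gives $|\ln P_N(x)-\ln P_N(x')|\le C$. The functions $\phi_N=-N^{-1}\ln[P_N/P_N(0)]$ are thus equi-Lipschitz and have locally uniform limit points $\phi$.

We recall the standard viscosity inequalities. Let $\phi-\psi$ have a local maximum at $x$, with $\psi\in C^1$. We may take the maximum strict. Then $\phi_N-\psi$ has local maxima $x_N\to x$, at which

$$
P_N(x_N-\sigma\mathbf d_k/N)/P_N(x_N)\ge e^{\sigma\mathbf d_k\cdot\nabla\psi(x)+o(1)}.
$$

The stationary master equation gives $\mathcal H(x,\nabla\psi)\le0$. In the same way, $\mathcal H(x,\nabla\psi)\ge0$ at a local minimum of $\phi-\psi$.

In particular, $\mathcal H(x,\nabla\phi)\le0$ almost everywhere. The set $\{p:\mathcal H(x,p)\le0\}$ is convex, so it contains the Clarke gradient of $\phi$. By the Lipschitz chain rule [13], along any $C^1$ path and for almost every $t$,

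$$
\frac{d\phi}{dt}=p\cdot\dot x\quad\text{for some }p\text{ with }\mathcal H(x,p)\le0. \tag{S1}
$$

Since $W^+e^s+W^-e^{-s}\ge2\sqrt{W^+W^-}$, we have $\partial_p^2\mathcal H\ge c$. This gives

$$
\partial_uG(x,u,p)\ge c|p|^2 \tag{S2}
$$

and $\mathcal H\ge b\cdot p+c|p|^2$. Combining the last inequality with Eq. (S1), we obtain

$$
\phi(x(t_2))-\phi(x(t_1))\le C\int_{t_1}^{t_2}|\dot x-b(x)|^2\,dt. \tag{S3}
$$

### B. Probability flux through a level set

The inequalities above also hold for a constant function. The nontrivial solution is selected by the vanishing of the net stationary flux.

**Lemma 1.** *Let $\Omega$ be a compact region where the rates are positive, $E$ a $C^2$ function, and $I$ an open interval. For each $h\in I$, suppose that $\Sigma_h=\Omega\cap\{E=h\}$ is nonempty, that $\nabla E\ne0$ on it, and that*

$$
F(h):=\min_{\Sigma_h}\phi<\phi(x)\quad\text{for all }x\in\partial\Omega\text{ with }E(x)\le h. \tag{S4}
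$$

*Then $F$ is locally Lipschitz. At almost every $h$, if $G(x,u,\nabla E)\le0$ throughout $\Sigma_h$ then $F'(h)\ge u$, and if $G(x,u,\nabla E)\ge0$ throughout $\Sigma_h$ then $F'(h)\le u$.*

*Proof.* The function $F$ is lower semicontinuous, and its minimizers are interior by Eq. (S4). Moving them along $\nabla E$ shows that $F$ is locally Lipschitz.

At a point $h$ of differentiability, choose $\Psi\in C^1$ such that $F-\Psi$ has a strict minimum at $h$ on a short closed interval $I'$ around $h$. Then $\Psi'(h)=F'(h)$. By Eq. (S4), we may shorten $I'$ so that

$$
\phi-\max_{I'}\Psi>F(h)-\Psi(h)\quad\text{on }\partial\Omega\cap\{E\le\max I'\}.
$$

Let $L_N$ be the generator, and apply $\sum_xP_N(x)L_Ng(x)=0$ to

$$
g(x)=\mathbf 1_\Omega(x)\int_{E(x)}^\infty\mathbf 1_{I'}(s)\,e^{N\Psi(s)}ds.
$$

Away from $\partial\Omega$, the quantity $L_Ng$ vanishes unless $E$ is within $O(1/N)$ of $I'$, where it is $O(e^{N\Psi(E)})$. For $E$ near $h$,

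$$
L_Ng=-e^{N\Psi(E)}\big[G(x,\Psi'(E),\nabla E)+o(1)\big].
$$

Suppose that $G(x,F'(h),\nabla E)$ had one strict sign on $\Sigma_h$. The interior terms near $\Sigma_h$ would then share a sign, and their sum would have modulus at least $P_N(0)e^{-N[F(h)-\Psi(h)+o(1)]}$. The remaining terms are polynomially many and exponentially smaller, a contradiction. Hence $G(x,F'(h),\nabla E)$ is nonpositive somewhere on $\Sigma_h$ and nonnegative somewhere on it. Equation (S2) concludes the proof. ∎

## II. Large deviations

### A. Determination of $H$ and $f'(H)$ to all orders

We choose coordinates in which the linear drift at $\lambda=0$ is $b_0=(i\omega z,A_sy)$, with $y\cdot A_sy\le-c|y|^2$. The strong stable manifold, tangent to the $d-2$ damped directions, is unique and analytic jointly with $\lambda$ [14]. By uniqueness it is symmetric under $x\to-x$. An odd analytic change of coordinates therefore makes it equal to $\{z=0\}$. For $d=2$ this step is unnecessary.

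Set $x=\sqrt\delta X$ and $\lambda=\delta\Lambda$, and measure $\phi$ and $H$ in units of $\delta$. The rescaled Hamiltonian

$$
\mathcal H_\delta(X,P)=\delta^{-1}\mathcal H(\sqrt\delta X,\sqrt\delta P;\delta\Lambda)
$$

is holomorphic in $\delta$ by spin reversal. All estimates below are uniform for bounded $\Lambda$. The corresponding function $G$ is

$$
G_\delta(X,u,P)=b_0\cdot P+u\,P\cdot D_0P+O(\delta)+O(u^2). \tag{S5}
$$

We keep the names $z,y$ for the components of $X$. Write $H=H_0+K$ with $H_0=z\bar z$, and set $u=f'$ and $Q=\nabla H_0\cdot D_0\nabla H_0$. Equation (3) becomes

$$
\mathcal L(K,u):=b_0\cdot\nabla K+Q\,u(H_0)=-\mathcal N(K,u), \tag{S6}
$$

where $\mathcal N=G_\delta(X,u(H),\nabla H)-\mathcal L(K,u)$. Every term of $\mathcal N$ either contains a factor $\delta$ or is at least quadratic in $(K,u)$.

Treat $z$ and $\bar z$ as independent complex variables. For $2\le s\le4$, let

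$$
U_s=\{|z|,|\bar z|,|y|<s\},\qquad V_s=\{|h|<s^2\},
$$

with supremum norms $\|\cdot\|_s$. We work with even holomorphic functions on $U_s$ that vanish to second order on $z=\bar z=0$. This set is invariant under the drift, so $\mathcal N$ belongs to the class whenever $K$ does.

To solve $\mathcal L(K,u)=R$, let $X_t$ be the flow of $b_0$ starting at $X$, and $X_t^0$ the flow starting at $(z,\bar z,0)$. Let $\langle R\rangle(h)$ be the average of $R(X^0_t)$ over the period $\tau=2\pi/\omega$. We have $\langle Q\rangle=\bar Dh$ with $\bar D>0$. Put $u=\langle R\rangle/\langle Q\rangle$, $\tilde R=R-Qu(H_0)$, and

$$
K=\frac1\tau\int_0^\tau t\,\tilde R(X_t^0)\,dt-\int_0^\infty\big[\tilde R(X_t)-\tilde R(X_t^0)\big]dt. \tag{S7}
$$

Differentiation along the flow shows that $\mathcal L(K,u)=R$. The forward flow preserves $U_s$. By the Schwarz lemma in $h$ and in $y$, this right inverse satisfies $\|K\|_s+\|u\|_s\le C\|R\|_s$.

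Now iterate $(K,u)\mapsto-\mathcal L^{-1}\mathcal N(K,u)$, starting from zero. Each step fixes one more coefficient of the formal solution

$$
K=\sum_{n\ge1}\delta^nK_n,\qquad u=\sum_{n\ge1}\delta^nu_n.
$$

By induction, $K_n$ and $u_n$ are polynomials of orders $n+1$ and $n$. Undoing the scaling defines the series $H$ and $f$ of the main text. The first step gives

$$
u_1=-\frac{\langle b_1\cdot\nabla H_0\rangle}{\langle Q\rangle}, \tag{S8}
$$

where $b_0+\delta b_1+\cdots$ is the rescaled drift.

### B. Optimal truncation

We use a domain loss of $1/n$ per step, as in Neishtadt's averaging method [15].

Suppose that $\|K\|_s+\|u\|_s\le\beta$, with $n\beta$ small. On $U_{s-1/n}$, Cauchy's inequalities give

$$
|\nabla K|\le Cn\beta,\qquad |u(H_0+K)-u(H_0)|\le Cn\beta^2.
$$

The next iterate is therefore bounded there by $C_1(|\delta|+n\beta^2)$. The bound $\beta=2C_1|\delta|$ reproduces itself for complex $|\delta|\le c_1/n$, provided $c_1$ is small. After $n$ steps starting on $U_4$, it holds on $U_3$. Cauchy's inequality in $\delta$ yields

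$$
\|K_n\|_3+\|u_n\|_3\le2C_1(n/c_1)^{n-1}. \tag{S9}
$$

The sums truncated after $\delta^n$ are thus bounded by $4C_1|\delta|$ for $|\delta|\le c_1/2n$. On this disc, their residual $R=G_\delta(X,u(H),\nabla H)$ is holomorphic and bounded on $U_2$. It vanishes to order $n+1$ at $\delta=0$, so

$$
\|R\|_2\le C(2n|\delta|/c_1)^{n+1}.
$$

Choosing $c_0=c_1/2e$ and $n+1=\lfloor c_0/\delta\rfloor$ gives

$$
\|R\|_2\le\eta:=Ce^{-c_0/\delta}. \tag{S10}
$$

The truncated composition $f(H)$ is bounded on the same disc. Applying Cauchy's inequality to it with $n=k$ gives, in the original variables,

$$
|\Phi_k|\le(Ck\rho)^k. \tag{S11}
$$

On the real region $\Omega_\delta$, the second-order vanishing at $z=0$ gives, in scaled variables,

$$
H=|z|^2(1+O(\delta)),\qquad |\nabla H|\ge c|z|,\qquad |R|\le C\eta|z|^2.
$$

With Eq. (S2), this implies, for $z\ne0$,

$$
|R|\le\eta'\inf_u\partial_uG_\delta(X,u,\nabla H),\qquad \eta'=C\eta\,\delta^{-2}. \tag{S12}
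$$

The factor $\delta^{-2}$ is needed only in Sec. II E.

### C. Rate function of the order parameter

By Eq. (S12), $G_\delta(X,u,\nabla H)$ is nonpositive at $u=f'(H)-\eta'$ and nonnegative at $u=f'(H)+\eta'$. Provided Eq. (S4) holds, Lemma 1 with $E=H_\delta$ gives $|F'-f'|\le\eta'$.

The set $z=0$ is attracted to the origin, so Eq. (S3) gives $F(0)=0$. Moreover, $F$ is continuous at $0$ because $\phi$ is Lipschitz. Integrating in $h$ proves Eq. (4).

For $d=2$, condition (S4) is vacuous. For $d>2$, we return to the original variables and show that

$$
F(h)\le C\delta^2\ \ (h\le\delta),\qquad \phi\ge c\delta\ \text{ on }\Omega_\delta\cap\{|y|^2=\delta\}. \tag{S13}
$$

These two bounds imply Eq. (S4).

The first follows from Eq. (S3) along the path $z(t)=z_0e^{(i\omega+\delta)t}$, $y=0$, $t\le0$, on which $|\dot x-b|\le C\delta|z|$.

For the second, take a $C^3$ centre manifold $y=\mathcal Y(z;\lambda)=O(|z|^2+|\lambda||z|)$ [16], and set $\psi=|y-\mathcal Y|^2$. Near the origin, $b\cdot\nabla\psi\le-c\psi$.

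Let $f'(h;0)$ start with a positive multiple of $h^k$, and let $\tilde H$ be $H(x;0)$ truncated at order $k+1$. At $\lambda=0$, Eqs. (3) and (S2) give

$$
b\cdot\nabla\tilde H\le-c|z|^{2k+2}+C|z|^2|x|^{2k+2}.
$$

Hence $E=\tilde H+\psi|_{\lambda=0}$ is a strict Lyapunov function at $\lambda=0$, with positive definite Hessian. Fix a small sublevel set $\mathcal B=\{E\le e_0\}$ around the origin.

For each $e_1\in(0,e_0)$, there is $u>0$ such that $G(x,u,\nabla E)\le0$ on $e_1\le E\le e_0$ for all small $\lambda$. Lemma 1, applied in a ball containing $\mathcal B$, then has two consequences. The minimizers $x_*$ of $\phi$ on $\mathcal B$ tend to $0$ as $\lambda\to0$. Also, $\min_{\partial\mathcal B}\phi\ge\phi(x_*)+c$, uniformly in small $\lambda$.

For a small fixed $a>0$, the minimum of $\phi-a\psi$ on $\mathcal B$ is therefore interior. At that point,

$$
0\le\mathcal H(x,a\nabla\psi)\le(-ca+Ca^2)\psi,
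$$

so $\psi=0$ there. It follows that $\phi\ge\phi(x_*)+a\psi$ on $\mathcal B$.

Finally, follow $\dot x=b(x;0)-\delta x$ from $x_*$. Along this path, $\dot E\le-\delta E$ and $|\dot x-b(x;\lambda)|\le C\delta|x|$. Equation (S3) gives $-\phi(x_*)\le C\delta|x_*|^2=o(\delta)$. Since $\psi\ge\delta/2$ on $\Omega_\delta\cap\{|y|^2=\delta\}$, Eq. (S13) follows. This proves Theorem 1(a).

### D. Joint rate function for two groups

We use scaled variables and the truncated functions. Put $\Phi=f(H)$, $u=f'(H)$ and $w=\phi-\Phi$. By Sec. II C, the minimum of $w$ on each level curve of $H$ is $O(\eta')$. It remains to bound $w$ from above.

Consider the vector field $v=\partial_P\mathcal H_\delta(X,\nabla\Phi)=b_0+O(\delta|X|)$. Its angular velocity is bounded away from zero. Along its trajectories,

$$
\dot H=R+u\,\partial_uG_\delta,\qquad \dot\Phi=u\dot H. \tag{S14}
$$

If $c<c_0$, the hypothesis on $f'(h_2)$ and Eq. (S12) give $\dot H>0$ on the boundary. Every trajectory in the disc therefore stays in it for all negative times.

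For any $p$ with $\mathcal H_\delta(X,p)\le0$, convexity gives $0\ge uR+v\cdot(p-\nabla\Phi)$. Since $|u|\le1$, Eq. (S1) implies

$$
\dot w\le\eta. \tag{S15}
$$

Equation (S14) and $0\le\partial_uG_\delta\le C$ also give $\dot H^2\le C\dot\Phi+C'\eta$.

Follow the trajectory backward from a point $X$ for a time $\eta^{-1/2}$. On this interval, $\int\dot H^2dt\le C$. There is thus a subinterval of fixed length, long enough for a full turn, on which $H$ varies by at most $C\eta^{1/4}$. On it, $\sqrt H$ varies by at most $C\eta^{1/8}$.

Take a minimizer of $w$ on one of the level curves visited during this turn. When the trajectory has the same polar angle, it lies within $C\eta^{1/8}$ of that minimizer. The Lipschitz constant of $w$ is at most $C\delta^{-4}$, a crude bound that also covers Sec. II E. With Eq. (S15), we conclude that

$$
w(X)\le C\eta'+C\delta^{-4}\eta^{1/8}+\eta^{1/2}.
$$

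This proves Theorem 1(b).

### E. Particular cases

#### 1. Elliptic limit cycle

Assume $f''(0;0)>0$. Given $(x,\lambda)$, take $\delta=C_2\rho$ with $C_2$ large. Then $H_\delta(x)\le\delta$ and $f_\delta'(\delta)\ge c\delta$, so Eq. (5) applies.

Let $n_*=\lfloor c_0/\delta\rfloor$. By Sec. II B, $f_\delta(H_\delta)$ evaluated at $(\sqrt t\,x,t\lambda)$ is holomorphic and bounded for $|t|\le e$. Its Taylor coefficients up to order $n_*$ are the $\Phi_k$. Hence

$$
\Big|\phi-\sum_{k\le n_*}\Phi_k\Big|\le Ce^{-c/\rho}.
$$

For $n\le n_*$, we use $e^{-c/\rho}\le(n\rho/c)^n$ and $k^k\le n^n(ek)^{k-n}$ for $k\ge n$. Since $n_*\rho\le c_0/C_2$ is small, Eq. (S11) gives $\sum_{k=n}^{n_*}|\Phi_k|\le2(Cn\rho)^n$, and Eq. (6) follows.

For $n>n_*$, the product $n\rho$ is bounded below. Equation (6) then follows from Eq. (S11) by enlarging $C$. This proves Theorem 1(c).

#### 2. Non-elliptic limit cycle

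In the setting of Theorem 2, take analytic coordinates $(H_0,\vartheta)$ near the annulus in which $b_0=\omega(H_0)\partial_\vartheta$. For a small $r>0$, let $V_s$ be the complex $sr$-neighbourhood of $[h_1,h_2]$, and let $U_s=V_s\times\{|\mathrm{Im}\,\vartheta|<sr\}$.

Equation (S5) still holds. The equation $\mathcal L(K,u)=R$ is solved by $u=\langle R\rangle/\langle Q\rangle$, with $K$ the zero-mean primitive in $\vartheta$ of $(R-Qu)/\omega$. This inverse is bounded on each $U_s$, so Eqs. (S8)–(S10) and (S12) follow as before.

Extend $H_\delta$ smoothly into the hole, with values below $h_1$. Lemma 1 applies with condition (S4) vacuous and gives $|F'-f'|\le\eta'$. In Sec. II D, the two sign conditions keep backward trajectories in the annulus, and $\vartheta$ replaces the polar angle. This proves Theorem 2.

At a tricritical point, suppose that $(m,\dot m)$ are local coordinates and that

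$$
Y=-v_0m+u_0\dot m-v_1m^3-\alpha_1m^2\dot m-\alpha_2m\dot m^2-\alpha_3\dot m^3+\cdots, \tag{S16}
$$

with $v_0=O(\varepsilon^2)$, $u_0=\alpha_0\varepsilon+O(\varepsilon^2)$, and $\alpha_0,\alpha_1,v_1>0$. Set $\varepsilon=\delta^2$ and $(m,\dot m)=(\delta X_1,\delta^2X_2)$, and measure $\phi$ in units of $\delta^5$. Then $p=(\delta^4P_1,\delta^3P_2)$, and

$$
\mathcal H_\delta=\delta^{-6}\mathcal H=X_2P_1-v_1X_1^3P_2+D_{22}P_2^2+O(\delta)
$$

is holomorphic in $\delta$. We have $\partial_P^2\mathcal H_\delta\ge c\delta^2$, and the scaled $\phi$ has Lipschitz constant $O(\delta^{-4})$. These are the losses allowed above. The proof of Theorem 2 therefore applies, with $H_0=X_2^2/2+v_1X_1^4/4$ and error $e^{-c/\sqrt\varepsilon}$.

Here $b_1=(0,(\alpha_0-\alpha_1X_1^2)X_2)$. By Eq. (S8) and homogeneity, $u_1=-a+\frac32a'\sqrt h$ with $a,a'>0$. The sign conditions thus hold for small $h_1$ and large $h_2$. On any fixed scaled annulus, the first term reads, in the original variables,

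$$
\phi=\text{const}-a\varepsilon H_0+a'H_0^{3/2}+O(\varepsilon^{7/2}).
$$

This is the form proposed in [4].

## III. Specific spin model

For the rates (7),

$$
\mathcal H=\sum_{k=1}^2\sinh p_k\,\big[(1-x_kt_k)\sinh p_k+(t_k-x_k)\cosh p_k\big]. \tag{S17}
$$

The upper bound in Theorem 3 is Eq. (S11). For the lower bound, we use resonant obstructions in the manner of Poincaré. We compute them at special complex couplings and transfer the result to real couplings through polynomial dependence on parameters. A related use of polynomial dependence appears in [17].

### A. Determination of the Landau coefficients

Introduce

$$
\gamma=(\mu-\mu_c)^{-1/2},\qquad \alpha=\tfrac12\gamma(J_1-J_2),\qquad \omega=\frac1{\gamma T_c}.
$$

This is a diffeomorphism of the parameter region onto $\{\omega>0,\ \gamma>0,\ \alpha\in\mathbb R\}$. With $\theta=\varepsilon/\omega$ and $s=\omega/(1-\varepsilon)$, the Jacobian $A=M-1$ is

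$$
A=s\begin{pmatrix}\theta+\alpha&\gamma\\-(1+\alpha^2)/\gamma&\theta-\alpha\end{pmatrix}.
$$

Its eigenvalues are $\kappa_{1,2}=s(\theta\pm i)$, with eigenvectors $e_{1,2}=(\gamma,\pm i-\alpha)$.

Write $\sum_k\Phi_k=\sum_{n\ge1}\varphi_n(x;\varepsilon)$, where $\varphi_n$ is homogeneous of degree $2n$ in $x$. Let $\varphi_1=\frac12x\cdot Sx$. By Eq. (S8), $\varphi_1=-2\varepsilon H_0/\bar D+O(\varepsilon^2)$, so $S$ is invertible over the Laurent series in $\varepsilon$.

The quadratic part of $\mathcal H=0$ is then equivalent to $AS^{-1}+S^{-1}A^T=-2$. Its unique solution is

$$
S=-\frac{\tau(\tau-\tau'\mathsf J)A}{\tau^2+\tau'^2},\qquad
\tau=\operatorname{tr}A,\quad \tau'=A_{12}-A_{21},\quad
\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

With $B=A+2S$, we have

$$
\mathcal H(x,Sx+p)=Bx\cdot p+p\cdot p+\sum_{q\ge2}\mathcal H_q(x,p), \tag{S18}
$$

where $\mathcal H_q$ is homogeneous of degree $2q$. Each $\varphi_j$ with $j\ge2$ is found from the previous ones by inverting $Bx\cdot\nabla$.

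Since $SB=-A^TS$, this operator is diagonal in the coordinates $\xi_k=e_k\cdot Sx$. Its eigenvalue on $\xi_1^{j-l}\xi_2^{j+l}$ is

$$
-2s(j\theta-il),\qquad |l|\le j. \tag{S19}
$$

Thus $\varphi_n$ is a rational function of $(s,\alpha,\gamma,\theta)$, which we may treat as independent complex variables. The entries of $M$, of $S$, and of the change of variables $x\leftrightarrow\xi$ in both directions are polynomials divided by a fixed power of

$$
\mathcal D=s\gamma\theta(1+\theta^2)\big[4\theta^2\gamma^2+(1+\alpha^2+\gamma^2)^2\big].
$$

Unfolding the recursion in the coordinates $\xi$ writes $\varphi_n$ as a sum over rooted plane trees. A vertex of weight $q\ge2$ represents $\mathcal H_q$. A vertex of weight $1$ represents $p\cdot p$ and has two children. Each vertex carries one divisor (S19), whose index satisfies $j-1=\sum(q-1)$, the sum running over its subtree.

A tree has at most $n-1$ vertices of weight $q\ge2$, and these include all its leaves. It therefore has at most $2n$ vertices and total weight at most $3n$. There are at most $C^n$ such weighted trees, and each gradient costs a factor of at most $2n$ in the sum of the moduli of the coefficients. Three facts follow.

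1. Each term is a polynomial of degree $O(n)$, divided by $\mathcal D^{O(n)}$ and by at most $2n$ divisors.
2. If the parameters are bounded, and $\mathcal D$ and all divisors have modulus at least $c/n$, then the coefficients of $\varphi_n$ are at most $n^{Cn}$.
3. For $n\ge6$, a given index $j>2n/3$ occurs at most once in a tree. Indeed, indices increase strictly toward the root, and two disjoint subtrees would require $2(j-1)\le n-1$.

### B. Poles at complex temperatures

Let $n$ be large and even, and let $\mathsf q_n$ be the coefficient of $x_1^{n-1}x_2^{n+1}$ in $\varphi_n$. At $\theta=i/n$, the only vanishing divisor has $(j,l)=(n,1)$. Define

$$
r_n(s,\alpha,\gamma)=\lim_{\theta\to i/n}2s(n\theta-i)\,\mathsf q_n.
$$

By fact 1, for a fixed integer $C_3$, the function $\mathcal P_n=r_n\mathcal D^{C_3n}|_{\theta=i/n}$ is a polynomial in $(s,\alpha,\gamma)$ of degree $O(n)$.

We evaluate it at $\alpha=i$. The matrix $A$ is then triangular, with diagonal $(\kappa_1,\kappa_2)$ and off-diagonal entry $g=s\gamma$. In the coordinates $x$, the recursion is regular at $g=0$. The determinant of $Bx\cdot\nabla$ has a simple zero at $\theta=i/n$ in degree $2n$, and none in lower even degrees. Hence $(n\theta-i)\mathsf q_n$ is holomorphic near $(g,\theta)=(0,i/n)$, and we may expand in $g$ before taking the limit.

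At $g=0$ the groups decouple, and the solution with $S=-A$ is

$$
p_k=\operatorname{artanh}x_k-(1+\kappa_k)x_k.
$$

Let $\beta_k(x_k)=\tanh[(1+\kappa_k)x_k]-x_k$. On this solution, Eq. (S17) gives $\partial_{p_k}\mathcal H=-\beta_k$ and $\partial_g\mathcal H=-x_2\beta_1$. The first-order correction $g\chi$ therefore obeys

$$
\beta_1\partial_1\chi+\beta_2\partial_2\chi=-x_2\beta_1.
$$

Linearize each one-dimensional flow by $x_k=\sum_{j\text{ odd}}c_j(\kappa_k)\zeta_k^j$, with $c_1=1$, so that $\beta_k\partial_k=\kappa_k\zeta_k\partial_{\zeta_k}$. Then

$$
\chi=-\sum_{j,l\text{ odd}}\frac{j\kappa_1c_j(\kappa_1)c_l(\kappa_2)}{j\kappa_1+l\kappa_2}\,\zeta_1^j\zeta_2^l.
$$

Since $(n-1)\kappa_1+(n+1)\kappa_2=2s(n\theta-i)$, we obtain

$$
r_n(s,i,\gamma)=-s\gamma(n-1)\kappa_1\,c_{n-1}(\kappa_1)\,c_{n+1}(\kappa_2)+O(\gamma^2), \tag{S20}
$$

with $\kappa_{1,2}=is(1/n\pm1)$.

As $\kappa\to0$, on the scale $x\sim\sqrt\kappa$, the flow reduces to $\kappa x-x^3/3$. This is linearized by $x=\zeta(1+\zeta^2/3\kappa)^{-1/2}$, so

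$$
c_{2j+1}(\kappa)=\binom{-1/2}{j}(3\kappa)^{-j}\,[1+O(\kappa)].
$$

The binomial coefficient has modulus at least $1/(2j+1)$. The coefficient of $\gamma s^{3-n}$ in Eq. (S20) thus has modulus at least $e^{-Cn}$. At $\alpha=i$, we also have $\mathcal D=4s\gamma^3\theta^3(1+\theta^2)+O(\gamma^5)$. Therefore $\mathcal P_n$ has a coefficient of modulus at least $n^{-Cn}$.

We now return to real couplings. Let $P$ be a polynomial in one variable of degree $O(n)$, and let $t$ range in a fixed bounded set. If $t$ is at distance at least $n^{-3}$ from every root $t_i$, then $|t-t_i|\ge cn^{-3}\max(1,|t_i|)$. Factoring $P$ shows that $|P(t)|$ is at least $n^{-Cn}$ times its largest coefficient.

Fix a compact box of real $(\omega,\alpha,\gamma)$, and let $s^j\alpha^k\gamma^l$ be the monomial of $\mathcal P_n$ with the largest coefficient. We apply the preceding bound three times: to the polynomial in $\gamma$ multiplying $s^j\alpha^k$, then to the polynomial in $\alpha$ multiplying $s^j$, and then to $\mathcal P_n$ as a polynomial in $s=\omega/(1-i\omega/n)$. The map $\omega\mapsto s$ is bi-Lipschitz uniformly in $n$.

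By Fubini's theorem, $|\mathcal P_n|\ge n^{-Cn}$ outside a set of measure $O(n^{-2})$. Since $\mathcal D$ is bounded, the Borel–Cantelli lemma gives, for almost all couplings,

$$
|r_n|\ge n^{-Cn}\quad\text{for all large even }n. \tag{S21}
$$

### C. Growth of the Landau series

Fix such couplings, restore $s=\omega/(1-\varepsilon)$, and write $\mathsf q_n=\sum_{l\ge0}q_l\varepsilon^l$. Put

$$
\zeta=\frac{i\omega}{n\varepsilon},\qquad \zeta_0=\frac{\lfloor2n/3\rfloor+1/2}{n}\le\frac34.
$$

On the circle $|\zeta|=\zeta_0$, $\mathcal D$ and all divisors have modulus at least $c/n$. Fact 2 gives $|\mathsf q_n|\le n^{Cn}$ there.

Outside this circle, $\mathsf q_n$ is regular at infinity because it is a power series in $\varepsilon$. Its only possible poles are $\zeta=\pm j/n$ with $2n/3<j\le n$, and they are simple by fact 3. Its residue at $\zeta=1$ is $ir_n/2s$.

Let $\Pi(\zeta)=\sum_j\Pi_j\zeta^j$ be the monic polynomial that vanishes at all these points except $\zeta=1$. It has degree at most $n$, and satisfies $\sum_j|\Pi_j|\le2^n$ and $|\Pi(1)|\ge n^{-n}$. Integrating $\zeta^{L-1}\Pi\,\mathsf q_n$ over a large circle and shrinking the contour to $|\zeta|=\zeta_0$ gives

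$$
\sum_j\Pi_j\,q_{L+j}\Big(\frac{i\omega}n\Big)^{L+j}=\frac{ir_n}{2s}\,\Pi(1)+O\big(n^{Cn}(3/4)^L\big).
$$

Take $L=\lceil C_4n\ln n\rceil$ with $C_4$ large. By Eq. (S21), the residue dominates. Hence, for some $l\in[L,L+n]$,

$$
|q_l|\ge n^{-Cn}(n/\omega)^l.
$$

This is a coefficient of $\Phi_k$ with $k=n+l\asymp n\ln n$, so $|q_l|\ge(ck/\ln k)^k$. The coefficients of a polynomial of degree at most $2k$ are bounded by $C^k$ times its maximum on a fixed real cube. This proves Theorem 3.

### D. Discontinuous transition line

Let $\nu=\mu-\mu_d$ and $\ell=[J_1+J_2(\mu-1)]/T_c^2=J_2\nu/T_c^2$. At $\varepsilon=\nu=0$, write $M_{11}=1+a$ and $M_{22}=1-a$. Then

$$
M_{12}=\frac{1-a}{J_2},\quad M_{21}=\frac{1+a}{J_2},\quad
\mathsf w:=-M_{12}M_{21}=a^2+\omega^2=\frac{\mu_d-1}{T_c^2}. \tag{S22}
$$

We first compute the small periodic orbits. By the Hopf theorem [16], they form a smooth family parametrized by their amplitude and by $\nu$. The variable $y=Mx$ obeys $\dot y+y=M\tanh y$. By symmetry only odd harmonics occur, so we write

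$$
y_k=\xi_ke^{i\Omega t}+\zeta_k\xi_k^3e^{3i\Omega t}+\text{c.c.}+O(|\xi|^5).
$$

The first harmonic gives $(1+i\Omega)\xi=M\operatorname{diag}(g_1,g_2)\,\xi$, with

$$
g_k=1-|\xi_k|^2+(\tfrac43-\zeta_k)|\xi_k|^4+O(|\xi|^6).
$$

The third harmonic gives, at leading order,

$$
(3i\omega-A)(\zeta_k\xi_k^3)_k=-\tfrac13M(\xi_k^3)_k.
$$

At $\varepsilon=\nu=0$ we have $A^2=-\omega^2$ and $\xi_2/\xi_1=(i\omega-a)/M_{12}$. Hence $\Gamma_k=\frac13-\zeta_k$ is given by

$$
\Gamma_1=-\frac{1+3i\omega}{24\omega^2}\Big[3i\omega+a-\frac{(a-i\omega)^3}{M_{12}^2}\Big],\qquad
\Gamma_2=-\frac{1+3i\omega}{24\omega^2}\Big[3i\omega-a+\frac{(a+i\omega)^3}{M_{21}^2}\Big].
$$

For a real $2\times2$ matrix $\mathsf B$ with nonreal eigenvalues, an eigenvector satisfies $|\xi_1/\xi_2|^2=-\mathsf B_{12}/\mathsf B_{21}$. We can therefore introduce a squared amplitude $r$ such that

$$
|\xi_k|^2(1-|\xi_k|^2)=\varrho_k+O(r^3),\qquad \varrho_1=M_{12}r,\quad \varrho_2=-M_{21}r.
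$$

Then $g_k=1-\varrho_k+\Gamma_k\varrho_k^2+O(r^3)$. By first-order perturbation theory, the terms $\Gamma_k\varrho_k^2$ change twice the real part of the eigenvalue by

$$
\begin{aligned}
&\operatorname{Re}\Big\{\frac{1+i\omega}{i\omega}\big[(i\omega+a)\Gamma_1\varrho_1^2+(i\omega-a)\Gamma_2\varrho_2^2\big]\Big\}\\
&\quad=-\frac{r^2}{6\omega^2}\Big[(a^2-3\omega^2)(M_{12}^2+M_{21}^2)-2\mathsf w(a^2-\omega^2)+a(1-3\omega^2)(M_{12}^2-M_{21}^2)\Big].
\end{aligned}
$$

By Eq. (S22), the last bracket equals $8\omega^2\mathsf w$. The real part of the eigenvalue must be $1$, and $\operatorname{tr}M=2/(1-\varepsilon)$. Thus

$$
2\varepsilon=\ell r+\tfrac43\mathsf wr^2+O\big((r+|\nu|)^3\big). \tag{S23}
$$

This branch determines $f'$. Truncate $H$ and $f$ at any fixed order larger than three. On a periodic orbit, $H=h_0r[1+O(r+|\nu|)]$ for a constant $h_0>0$. At a maximum of $H$ along the orbit, $G(x,0,\nabla H)=b\cdot\nabla H=0$. By Eq. (S2), $f'(H)$ vanishes there up to the truncation error.

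By Eq. (S8), the coefficient of $\varepsilon$ in $f'$ is $-2/\bar D$. Matching the other coefficients with Eq. (S23) gives, for $r=O(\nu)$ and $\varepsilon=O(\nu^2)$,

$$
\bar Df'(h_0r)=-2\varepsilon+\ell r+\tfrac43\mathsf wr^2+O(\nu^3). \tag{S24}
$$

The same argument at first order shows that $f''(0;0)$ has the sign of $\ell$ at every Hopf point of the model.

Theorem 1(b) applies with $\lambda=(\varepsilon,\nu)$ and $\delta=C\nu$, for $C$ large. Integrating Eq. (S24) and using Eq. (S23), we find on the cycle

$$
\phi=-\frac{h_0r^2}{\bar D}\Big(\frac\ell2+\frac89\mathsf wr\Big)+O(\nu^4).
$$

The stable cycles lie beyond the fold at $r\simeq-3\ell/(8\mathsf w)$. Along them, $\phi$ changes sign at $r=-9\ell/(16\mathsf w)+O(\nu^2)$. Equation (S23) then gives

$$
\varepsilon_t=-\frac{9\ell^2}{128\,\mathsf w}+O(\nu^3),
$$

which is Theorem 4.

### E. Comparison with the leading-order formula

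Normalize $H$ so that its quadratic part at the Hopf point is $(\dot m^2+\omega^2m^2)/2$. Then $h_0=2\omega^2/[T_c(1+\omega^2)]$. Equation (S24) reads $-\bar Df'=2\varepsilon+L_1h+L_2h^2+\cdots$, with

$$
L_2=-\frac{(\mu_d-1)(1+\omega^2)^2}{3\omega^4},\qquad 2\varepsilon_t\simeq\frac{3L_1^2}{16L_2}.
$$

Equation (1) gives $L_1$ correctly, since it agrees with Eq. (S8). We now find its prediction for $L_2$.

At $\varepsilon=\nu=0$, the expansion (S16) has $v_0=\omega^2$, $u_0=0$ and $\alpha_1=-3\omega^2\alpha_3$. The mean rate of change of $H$ over a turn is $L_2h^3+O(h^4)$. The number $L_2$ is linear in the quintic coefficients of $Y$ and quadratic in the cubic ones. By time reversal, it changes sign with the part of $Y$ that is odd in $\dot m$. It is therefore linear in that part, and is a combination of the odd quintic coefficients, $v_1\alpha_3$ and $\alpha_2\alpha_3$.

Equation (1) is first-order perturbation theory about $\ddot m=-V'(m)$. It captures the first two contributions exactly, but $\alpha_2$ drops out of it.

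To compute the missing term, set $\omega=1$ and keep only $\alpha_1,\alpha_2,\alpha_3$. The reversible equation $\ddot m=-m-\alpha_2m\dot m^2$ conserves

$$
\mathcal I=\frac{m^2}2+\frac{\ln(1+\alpha_2\dot m^2)}{2\alpha_2}.
$$

To first order in $\alpha_3$, the change of $\mathcal I$ per turn is

$$
\alpha_3\iint_{\mathcal I\le h}\partial_{\dot m}\frac{\dot m(3m^2-\dot m^2)}{1+\alpha_2\dot m^2}\,dm\,d\dot m
=2\pi\alpha_2\alpha_3\big(1-\tfrac32\big)h^3+O(h^4).
$$

The two terms come from expanding the integrand and the domain, respectively. Restoring $\omega$, the missing contribution to $L_2$ is $-\alpha_2\alpha_3/2\omega^2$. Equation (1) thus replaces $L_2$ by $L_2+\alpha_2\alpha_3/2\omega^2$.

For the model at $T_c$, differentiating $\dot m=t_1-m$ gives the cubic part of $Y$ as

$$
-(m+\dot m)^2(\dot m-\omega^2m)-\frac a3(m+\dot m)^3-\frac{T_c^2}3\big[(1-a)\dot m-(a+\omega^2)m\big]^3.
$$

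Hence

$$
\alpha_2=2+a-\omega^2-J_2^2(a+\omega^2),\qquad \alpha_3=1+\tfrac13\big[a+J_2^2(1-a)\big].
$$

For $J_1=1.4$ and $J_2=-0.5$, we have $a=19/9$, $\omega^2=253/27$, $\alpha_2=-439/54$ and $\alpha_3=29/18$. The exact coefficient is $L_2\approx-1.143$, while Eq. (1) gives $-1.842$. Their ratio yields the two values quoted after Theorem 4.

## References

[1] F. Collet, M. Formentin and D. Tovazzi, Phys. Rev. E **94**, 042139 (2016).

[2] Y. Avni, M. Fruchart, D. Martin, D. Seara and V. Vitelli, arXiv:2409.07481.

[3] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer).

[4] L. Guislain and E. Bertin, Phys. Rev. Lett. **130**, 207102 (2023); arXiv:2211.08009.

[5] R. Graham and T. Tél, Phys. Rev. A **35**, 1328 (1987).

[6] L. Guislain and E. Bertin, arXiv:2310.13488.

[7] A. Fraikin and H. Lemarchand, J. Stat. Phys. **41**, 531 (1985).

[8] F. Bouchet, K. Gawędzki and C. Nardini, J. Stat. Phys. **163**, 1157 (2016); arXiv:1509.03273.

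[9] M. Aleandri and P. Dai Pra, arXiv:2409.01270.

[10] B. Remlein and M. Esposito, arXiv:2605.05194.

[11] R. Graham and T. Tél, J. Stat. Phys. **35**, 729 (1984).

[12] V. N. Smelyanskiy, M. I. Dykman and R. S. Maier, Phys. Rev. E **55**, 2369 (1997).

[13] F. H. Clarke, *Optimization and Nonsmooth Analysis* (Wiley, 1983).

[14] X. Cabré, E. Fontich and R. de la Llave, Indiana Univ. Math. J. **52**, 283 and 329 (2003).

[15] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[16] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory* (Springer).

[17] R. Pérez-Marco, Ann. of Math. **157**, 557 (2003).
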